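\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\FBOX}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$\medskip}
\newcommand{\Proof}{\noindent {\bf Proof. }}
\newcommand{\OUT}{{\rm OUT}}
\newcommand{\Ex}{{\bf E}}

\newtheorem{THM}{THEOREM}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{REMARK}[THM]{Remark}

\begin{document}

\title{A random cut approach to almost stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe a randomized algorithm that finds a perfect matching of $n$
boys and $n$ girls with at most $\varepsilon n^2$ blocking pairs by
asking $O(n/\varepsilon)$ pairwise comparisons, provided that
$\varepsilon\geq n^{-c}$ for an absolute constant $c>0$. For small
$\varepsilon$ this is optimal up to a constant factor, even if
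arbitrary yes/no questions are allowed. In contrast, deterministic
algorithms need $\Theta(n^2)$ questions for every small fixed
$\varepsilon$. These results settle a question of Gonczarowski, Nisan,
Ostrovsky, and Rosenbaum. The starting point is that a matching and its
blocking pairs together form a cut of an associated digraph. We learn a
distribution on small cuts from a sample of the persons, and then
collect the matching from a few cuts drawn from this distribution. For
the remaining values $\varepsilon\geq 1/n$, we determine the randomized
complexity up to a factor of $\log(1/\varepsilon)$.
\end{abstract}

\noindent {\bf Keywords}: \ stable matchings, blocking pairs, cuts,
query complexity, communication complexity, sublinear algorithms

\section{Introduction}

By a market of size $n$, we mean a set $U$ of $n$ boys and a set $W$ of
$n$ girls, where each person has a strict preference list of all the
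persons on the other side. A boy and a girl block a perfect matching if
they prefer each other to their partners. Gale and Shapley \cite{GS}
proved that some perfect matching is stable, that is, it has no
blocking pair. We call a perfect matching $\varepsilon$-stable if it
has at most $\varepsilon n^2$ blocking pairs. Counting blocking pairs
is a common way to measure instability, see Eriksson and H\"aggstr\"om
\cite{EH}.

How much must one learn about the lists in order to find such a
matching? For exact stability, quadratic lower bounds were proved in
various models by Ng and Hirschberg \cite{NH}, by Segal \cite{Segal},
and by Gonczarowski, Nisan, Ostrovsky, and Rosenbaum \cite{GNOR}. The
last paper shows that even a randomized algorithm needs $\Omega(n^2)$
yes/no questions, and that this remains true if the output only has to
share most of its pairs with some stable matching. Its authors left
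open whether a similar bound holds for finding an $\varepsilon$-stable
matching. This is the problem we solve.

Two lines of earlier work concern matchings with few blocking pairs.
The first one deals with distributed algorithms. Flor\'een et al.\
\cite{FKPS} truncated the Gale--Shapley algorithm for lists of bounded
length. For arbitrary lists, Ostrovsky and Rosenbaum \cite{OR} achieved
a polylogarithmic number of rounds, and Chang and Chatterjee \cite{CC}
recently achieved a constant number with shared randomness. These
algorithms economize on rounds rather than on the total number of
questions, and we know of no earlier subquadratic bound on the latter
for complete lists. In the second line, Chou and Lu \cite{CL} studied
deterministic non-interactive protocols. They proved that
$\Theta(n^2\log n)$ bits are needed when only a small fraction of the
persons may belong to blocking pairs.

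Here we show that the answer depends on whether randomization is
allowed. There are absolute constants $c,\varepsilon_0>0$ for which the
randomized complexity of finding an $\varepsilon$-stable matching is
$$\Theta(n/\varepsilon) \qquad \hbox{whenever} \quad
n^{-c}\leq\varepsilon\leq\varepsilon_0 .$$
The upper bound (Theorem \ref{main}) uses only comparisons, while the
lower bound (Theorem \ref{lower}) holds for two-party communication. In
particular, for fixed $\varepsilon$, the average person answers a
bounded number of comparisons, however large the market is. The lower
bound is valid down to $\varepsilon=1/n$, and in this wider range we
match it within a factor of $\log(1/\varepsilon)$ (Theorem
\ref{small}). For deterministic algorithms, the quadratic lower bound
does extend, and it is tight for fixed $\varepsilon$ (Theorem
\ref{det}). We do not close the logarithmic gap for
$\varepsilon<n^{-c}$, and we do not determine the number of comparisons
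needed for exact stability.

Our language of cuts follows the work of Fleiner, Frank, and Kir\'aly
\cite{FFK}, who solved packing and covering problems by viewing a
stable matching as a cut in a digraph built from preference lists.
Their digraph is built on the pairs that occur in stable matchings,
which we cannot afford to find. We therefore keep an arc for every
pair. Then every matching defines a cut, and the surplus arcs of this
cut are exactly the blocking pairs. The gain is that a cut can be
chosen before the matching. It consists of a separate choice for each
person, so it can be drawn at random with a few questions per person.

We look for a random cut in which a person has, in expectation, about
$\varepsilon n$ arcs, unless he or she is ready to accept anybody. The
difficulty is to extract a large matching without paying a logarithmic
factor. We do this in rounds. In each round, everybody inspects a few
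arcs of a fresh cut and picks the {\em worst} one. This rule makes each
person leave the market with probability close to $1/4$, whatever the
lists are. Hence the remaining market looks like the original one, the
same random cut can be used again, and the costs of the rounds form a
geometric series.

Several ingredients have well-known relatives. Fixed point descriptions
of stable matchings are due to Adachi \cite{Adachi} and Fleiner
\cite{Fleiner}, and equations similar to (\ref{xdef}) below occur in
the large market models of Menzel \cite{Menzel} and Arnosti
\cite{Arnosti}. Extending a solution from a small sample of nodes to a
dense graph is a technique of Goldreich, Goldwasser, and Ron
\cite{GGR}. Building a matching in rounds while preserving regularity
is R\"odl's nibble method \cite{Rodl}. Section \ref{smallsec} uses the
sampling argument of Clarkson and Shor \cite{CS}, and Section
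\ref{lowersec} builds on the embedding of set disjointness in
\cite{GNOR}.

\subsection{Notions and notation}

Let $V:=U\cup W$. A {\bf pair} consists of a boy and a girl. The
{\bf options} of a person $v$ are the persons on the other side. We
write $w\succ_v w'$ if $v$ prefers $w$ to $w'$, and $w\succeq_v w'$ if
$w=w'$ is also allowed. An {\bf interval} of $v$ is a set of options
that are consecutive on the list of $v$.

Let $N$ be a not necessarily perfect matching. A pair outside $N$
{\bf blocks} $N$ if each of its members is either uncovered or prefers
the other member to his or her partner. A perfect matching is
{\bf $\varepsilon$-stable} if at most $\varepsilon n^2$ pairs block it.

A {\bf comparison} asks a person which of two options is better. In the
{\bf two-party model}, Alice knows the lists of all boys, Bob knows the
lists of all girls, and we count the bits they exchange. The output is
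determined by these bits and by the public random coins, if there are
any. An algorithm asking $q$ yes/no questions, each concerning one side
only, yields a two-party protocol with $q$ bits. In particular, this
applies to comparisons. Costs are measured in the worst case, and a
randomized algorithm must succeed with probability at least $2/3$ on
every market.

Throughout, $n$ is larger than a suitable absolute constant, and the
constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\subsection{Results used from the literature}

\begin{PROP}[Karlin, Oveis Gharan, Weber \cite{KOW}] \label{count}
There is a constant $C_0$ such that every market of size $n$ has at
most $C_0^n$ stable matchings. \FBOX
\end{PROP}

\begin{PROP}[Kalyanasundaram, Schnitger \cite{KS}; Razborov
\cite{Razborov}] \label{disj}
Suppose that Alice and Bob hold subsets of $\{1,\dots,t\}$ with at most
one common element. Deciding with error probability at most $1/3$
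whether the subsets are disjoint takes $\Omega(t)$ bits, even with
public coins. \FBOX
\end{PROP}

\begin{PROP}[Hoeffding \cite{Hoeffding}; McDiarmid \cite{McD}]
\label{tail}
{\bf (A)} The average of a $(0,1)$-valued function over a uniformly
random $s$-element subset of its domain differs from its overall
average by more than $\tau$ with probability at most $2e^{-2s\tau^2}$.

\noindent {\bf (B)} A binomial or hypergeometric variable with mean
$\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

\noindent {\bf (C)} Let $f$ be a function of $k$ independent variables
which changes by at most $b$ when one variable is changed. Then
$|f-\Ex f|>\tau$ has probability at most $2e^{-2\tau^2/(kb^2)}$. \FBOX
\end{PROP}

\section{A digraph whose cuts count the blocking pairs} \label{digraph}

Define a digraph $D$ with a node $(v,w)$ for every person $v$ and every
option $w$ of $v$. For each boy $u$ and girl $w$, there is a
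{\bf pair-arc} from $(u,w)$ to $(w,u)$, which we identify with the pair
$uw$. In addition, there is a {\bf dummy arc} from $(u,w)$ to $(u,w')$
whenever the boy $u$ prefers $w'$ to $w$, and one from $(w,u)$ to
$(w,u')$ whenever the girl $w$ prefers $u$ to $u'$. Let $\cal R$
consist of the node-sets left by no dummy arc. This system is closed
under intersection and union. For $Z\in{\cal R}$, the {\bf cut}
$\OUT(Z)$ is the set of pair-arcs leaving $Z$.

A {\bf threshold} of $v$ is either an option of $v$ or the symbol
$\bot$. With threshold $t$, person $v$ {\bf accepts} the option $w$ if
$t=\bot$ or $w\succ_v t$. This can be checked by at most one
comparison. Given a threshold for everybody, let
$$Z:=\{(u,w): \hbox{boy $u$ accepts $w$}\}\ \cup\
\{(w,u): \hbox{girl $w$ does not accept $u$}\}.$$
The dummy arcs express that each person accepts an initial segment of
his or her list, and so we have the following.

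\begin{CLAIM} \label{corr}
This is a one-to-one correspondence between the systems of thresholds
and the members $Z$ of $\cal R$. The cut $\OUT(Z)$ consists of the
pairs whose members accept each other. \FBOX
\end{CLAIM}

For a matching $N$, let each covered person accept his or her partner
and all better options, and let the uncovered persons accept everybody.
The resulting cut consists of $N$ and its blocking pairs. So the stable
matchings are themselves cuts, as in \cite{FFK}. We shall go in the
opposite direction, from a small cut to a matching.

\begin{LEMMA} \label{cutlemma}
Let $Z\in{\cal R}$, and let $N\subseteq\OUT(Z)$ be a matching covering
every person whose threshold is not $\bot$. If $M$ is a perfect
matching including $N$, then every pair blocking $M$ belongs to
$\OUT(Z)$.
\end{LEMMA}

\Proof Everybody accepts his or her partner in $M$, and hence every
better option as well. So the members of a blocking pair accept each
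other. \FBOX

\section{Learning a random cut from a sample} \label{panel}

In this section no matching is constructed. We only prepare a procedure
for drawing thresholds. Let $d$ be an integer with
$2\leq d\leq n^{1/200}$, which will be of order $1/\varepsilon$, and
put
$$s:=\lceil n^{1/8}\rceil, \qquad \delta_0:=n^{-1/20}.$$
Choose $s$ boys and $s$ girls uniformly at random. They form the
{\bf panel} $P$. Each panel member sorts the panel members of the other
side. This takes $O(s^2\log s)=O(n)$ comparisons altogether.

\subsection{Drawing a threshold}

Suppose that every $h\in P$ is given a probability distribution $\mu_h$
on those of his or her thresholds which lie in $P\cup\{\bot\}$. For an
arbitrary option $v$ of $h$, let $a_h(v)$ be the probability that $h$
accepts $v$ when the threshold has distribution $\mu_h$.

A person $v\in V$ {\bf draws} a threshold as follows. Take a Poisson
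number of independent interviews, with mean $d$. In an interview, we
choose a uniformly random panel member $h$ on the side opposite to $v$,
and a threshold of $h$ according to $\mu_h$. The interview is
successful if $h$ accepts $v$. The threshold of $v$ is the best panel
member with whom $v$ had a successful interview, or $\bot$ if there is
none. A draw takes at most $2d$ comparisons in expectation.

For an interval $J$ of $v$, let
$$R_v(J):=\frac ds\sum_{h\in J\cap P}a_h(v).$$
Let $L_v$ be the $R_v$-value of the whole list, and let
$r_v(w):=R_v(\{w':w'\succeq_v w\})$. The numbers of successful
interviews with the various panel members $h$ are independent Poisson
variables with means $(d/s)a_h(v)$. Therefore the probability that $v$
accepts $w$ after a draw is
\begin{equation} \label{xdef}
x_v(w):=e^{-r_v(w)} .
\end{equation}

\begin{CLAIM} \label{expo}
The drawn threshold of $v$ can be represented as a function of an
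exponential variable $\xi$ of mean $1$ in such a way that

\noindent {\bf (i)} the threshold is $\bot$ if and only if
$\xi\geq L_v$,

\noindent {\bf (ii)} $v$ accepts $w$ if and only if $\xi\geq r_v(w)$,

\noindent {\bf (iii)} the interval $A_v$ of accepted options satisfies
\ $\min\{\xi,L_v\}-d/s\leq R_v(A_v)\leq\min\{\xi,L_v\}$.
\end{CLAIM}

\Proof Divide $[0,L_v)$ into half-open segments of lengths
$(d/s)a_h(v)$, one for each panel member $h$ on the other side, from
the best to the worst. If the segment of $h$ is $[\alpha,\beta)$, then
$h$ is drawn with probability $e^{-\alpha}(1-e^{-(\beta-\alpha)})$,
which is the probability of $\xi\in[\alpha,\beta)$. So we may let the
threshold be the owner of the segment containing $\xi$, and $\bot$ if
$\xi\geq L_v$. Now (i) and (ii) are immediate, and (iii) holds since no
segment is longer than $d/s$. \FBOX

We want the panel members to behave in the interviews in the same way
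as they would after a draw of their own.

\begin{LEMMA} \label{fix}
Without further comparisons, one can find distributions $\mu_h$
$(h\in P)$ for which
\begin{equation} \label{balance}
|a_h(v)-x_h(v)|\leq 1/s \qquad
\hbox{for every $h\in P$ and every option $v$ of $h$.}
\end{equation}
\end{LEMMA}

\Proof It suffices to ensure (\ref{balance}) for $v\in P$. Indeed, all
thresholds lie in $P\cup\{\bot\}$. So for any other $v$, either both
values are $1$, or they are the same as for the nearest panel member
preceding $v$ on the list of $h$.

Given distributions for the boys of the panel, the draws of the girls
of the panel define distributions for these girls, and vice versa. Both
maps are determined by the preferences inside the panel. By
(\ref{xdef}), both reverse the coordinatewise order of the acceptance
probabilities. Start by giving each boy of the panel the threshold
$\bot$, so that all his acceptance probabilities are $1$, and apply the
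two maps alternately. By induction, none of the $s^2$ numbers $a_h(v)$
with $h\in P\cap U$, $v\in P\cap W$ ever increases. Hence, among the
first $s^3+1$ double steps, there is one in which none of them drops by
more than $1/s$. Take the distributions of the boys before this double
step, along with the distributions they define for the girls. Then
$a_h=x_h$ for the girls, and (\ref{balance}) holds for the boys. \FBOX

From now on, the distributions $\mu_h$ are those provided by the lemma.
Independent draws of all persons then give a random member of $\cal R$.

\subsection{Typical sets of persons}

Let $S\subseteq V$ and $m>0$. For $v\in V$ and an interval $J$ of $v$,
put
$$G_v(J):=\frac dm\sum_{w\in J\cap S}x_w(v).$$
We say that $S$ is {\bf $(m,\delta)$-typical} if it has at most
$(1+\delta)m$ members on each side and
\begin{equation} \label{typ}
|G_v(J)-R_v(J)|\leq\delta\,(1+R_v(J)) \qquad
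\hbox{for every $v\in V$ and every interval $J$ of $v$.}
\end{equation}
For $\delta\leq 1$, this implies $G_v(J)\leq 2(1+R_v(J))$.

\begin{LEMMA} \label{start}
With probability $1-o(1)$ over the choice of the panel, $V$ is
$(n,\delta_0)$-typical.
\end{LEMMA}

\Proof The numbers $x_w(v)$ depend on the panel, so we first consider a
family of functions that does not. Take a boy $v$, an interval $J$ of
$v$, and a sequence $(h_1,t_1),\dots,(h_k,t_k)$, where $k\geq 0$, each
$h_i$ is a boy, and $t_i$ is a threshold of $h_i$. For a girl $w$, let
$g(w):=1$ if $w\in J$ and there is no $i$ for which $h_i\succeq_w v$
and $h_i$ accepts $w$ with threshold $t_i$. Otherwise, let $g(w):=0$.

For a given $k$, there are at most $n^{3k+3}$ such functions. Let
$\tau_k:=\sqrt{(2k+5)\ln n/s}$. By Proposition \ref{tail}(A), apart
from an event of probability at most
$\sum_{k\geq0}2n^{3k+3}n^{-4k-10}=o(1)$, the averages of $g$ over $W$
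and over $P\cap W$ differ by at most $\tau_k$, simultaneously for all
$k$ and $g$.

Fix a panel with this property, and let the sequence $(h_i,t_i)$ be the
random record of the interviews in the draw of a girl. Its distribution
is the same for every girl, and $\Ex g(w)=x_w(v)$ for each $w\in J$. By
taking expectations and using the concavity of the square root, we get
$$\Big|\frac1n\sum_{w\in J}x_w(v)-\frac1s\sum_{h\in J\cap P}x_h(v)\Big|
\leq\sqrt{(2d+5)\ln n/s}.$$
Together with (\ref{balance}), this gives
$|G_v(J)-R_v(J)|\leq d\sqrt{(2d+5)\ln n/s}+d/s\leq\delta_0$, where the
last step uses $d\leq n^{1/200}$. The case when $v$ is a girl is
symmetric. \FBOX

\section{Finding an almost stable matching} \label{algo}

\begin{THM} \label{main}
There is an absolute constant $c>0$ such that, for
$n^{-c}\leq\varepsilon\leq1$, a randomized algorithm finds an
$\varepsilon$-stable matching with $O(n/\varepsilon)$ comparisons.
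\end{THM}

\subsection{The algorithm}

Prepare the panel as in Section \ref{panel}. Let
$$I:=\lceil\log_{4/3}d\rceil,\qquad m_i:=(3/4)^i\,n,\qquad p_i:=d/m_i
\qquad(0\leq i\leq I).$$
Note that $m_I\leq n/d$ and $p_i\leq 2d^2/n\leq\delta_0$. Start with
$S_0:=V$ and $N:=\emptyset$. For $i=0,\dots,I-1$, Round $i$ consists of
the following steps, with fresh independent random choices.

\medskip
\noindent {\bf Step 1.} Each person in $S_i$ draws a threshold. Those
whose threshold is not $\bot$ are {\bf active}. A person with threshold
$\bot$ is active with probability $1/2$, is {\bf idle} with probability
$1/4$, and {\bf retires} with probability $1/4$.

\noindent {\bf Step 2.} Each pair within $S_i$ is {\bf introduced} with
probability $p_i$. An introduced pair is a {\bf candidate} if its
members accept each other, whether or not they are active.

\noindent {\bf Step 3.} Each active person who belongs to a candidate
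picks the one which is {\em worst} for him or her. The candidates
picked by both of their members are added to $N$.

\noindent {\bf Step 4.} The newly matched and the retiring persons
{\bf leave}. The other members of $S_i$ form $S_{i+1}$.

\medskip
At the end, extend $N$ arbitrarily to a perfect matching $M$, and
output $M$.

\subsection{Analysis of a single round}

In this subsection, the panel and the set $S=S_i$ are fixed, and we
write $m=m_i$ and $p=p_i$. We assume that $S$ is $(m,\delta)$-typical,
where $\delta_0\leq\delta\leq1/2$. In particular, $p\leq\delta$ and
$d/s\leq\delta$.

\begin{LEMMA} \label{quarter}
Each person in $S$ leaves with probability $1/4+O(\delta)$.
\end{LEMMA}

\Proof For $v\in S$ and an option $w\in S$ of $v$, let $F_v(w)$ be the
event that $v$ is active, accepts $w$, and forms no candidate with an
option worse than $w$.

\begin{CLAIM} \label{half}
The probability of $F_v(w)$ is $x_v(w)\,(1/2+O(\delta))$.
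\end{CLAIM}

\Proof Use the representation in Claim \ref{expo}, and condition on the
event $\xi\geq r_v(w)$ that $v$ accepts $w$. Its probability is
$x_v(w)$, and under this condition $\xi':=\xi-r_v(w)$ is again
exponential with mean $1$. Let $\ell:=L_v-r_v(w)$ and
$Y:=\min\{\xi',\ell\}$. Given $\xi'$, person $v$ is active with
probability $1$ if $\xi'<\ell$, and with probability $1/2$ otherwise.

Let $J$ be the interval of accepted options worse than $w$. By Claim
\ref{expo}(iii), we have $Y-d/s\leq R_v(J)\leq Y$, and so (\ref{typ})
gives $|G_v(J)-Y|\leq\delta(2+Y)$. The options $w'\in J\cap S$ form
candidates with $v$ independently, with probabilities $p\,x_{w'}(v)$.
Hence, given $\xi'$, none of them does so with probability
$$\prod_{w'\in J\cap S}(1-p\,x_{w'}(v))
=e^{-(1+O(p))G_v(J)}=e^{-Y}+O(\delta(1+Y)).$$
Here we used that $|e^{-\alpha}-e^{-\beta}|\leq|\alpha-\beta|$ for
$\alpha,\beta\geq0$. As $\Ex Y\leq1$, the conditional probability of
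$F_v(w)$ is
$$\int_0^\ell e^{-y}e^{-y}\,dy+\frac12\,e^{-\ell}e^{-\ell}+O(\delta)
=\frac12+O(\delta),$$
as required. \FBOX

A pair $uw$ is added to $N$ if and only if it is introduced and both
$F_u(w)$ and $F_w(u)$ occur. These three events are independent.
Indeed, $F_u(w)$ depends only on the choices of the boy $u$ in Step 1,
on the thresholds of the girls $w'\neq w$, and on the introductions of
the pairs $uw'$ with $w'\neq w$. Symmetrically, $F_w(u)$ depends only
on the choices of $w$, on the thresholds of the boys $u'\neq u$, and on
the introductions of the pairs $u'w$ with $u'\neq u$. By Claim
\ref{half}, a person $v\in S$ is therefore matched with probability
$$\Big(\frac14+O(\delta)\Big)\sum_{w}p\,x_v(w)\,x_w(v)
=\Big(\frac14+O(\delta)\Big)\,\Ex\,G_v(A_v),$$
where $w$ runs over the options of $v$ in $S$. By (\ref{typ}) and Claim
\ref{expo}(iii),
$$\Ex\,G_v(A_v)=\Ex\min\{\xi,L_v\}+O(\delta)=1-e^{-L_v}+O(\delta).$$
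On the other hand, $v$ retires with probability $e^{-L_v}/4$. A
retiring person is not active and so is not matched. The two
probabilities add up to $1/4+O(\delta)$. \FBOX

\begin{LEMMA} \label{next}
There is an absolute constant $K\geq2$ such that $S_{i+1}$ is
$(m_{i+1},K\delta)$-typical with probability at least $1-1/n$.
\end{LEMMA}

\Proof We first show that, for a fixed function $f:S\rightarrow[0,1]$,
the sum $\Sigma_f:=\sum_{w\in S_{i+1}}f(w)$ is within $n^{2/3}$ of its
expectation with probability at least $1-n^{-5}$.

Let $\Delta:=\lceil n^{1/50}\rceil$. For the sake of the analysis,
modify Step 2 as follows. First cancel all introductions of each boy
who has more than $\Delta$ of them. Then cancel all introductions of
each girl who still has more than $\Delta$. The expected number of
introductions of a person is at most $2d$. So the modification changes
anything with probability at most $2n(2ed/\Delta)^\Delta\leq n^{-10}$,
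and it changes $\Ex\Sigma_f$ by less than $1$.

The modified round is a function of at most $2n$ independent variables,
one for each person. The variable of a girl consists of her choices in
Step 1. The variable of a boy consists of his choices in Step 1 and his
set of introductions. Changing one variable alters the candidate status
of $O(\Delta^2)$ pairs: at most $2\Delta$ at the person in question
and, in the case of a boy, at most $2\Delta$ at each of at most
$2\Delta$ girls. Thus $O(\Delta^2)$ persons change their pick, and one
changed pick affects the leaving of at most three persons. So
$\Sigma_f$ changes by $O(\Delta^2)$. By Proposition \ref{tail}(C), a
deviation larger than $n^{2/3}-1$ has probability at most
$2\exp(-\Omega(n^{1/3}/\Delta^4))\leq n^{-10}$, and our assertion
follows.

Apply this to the characteristic functions of the two sides, and to the
$O(n^3)$ functions which are equal to $x_w(v)$ for $w$ in an interval
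$J$ of a person $v$ and to $0$ elsewhere. With probability at least
$1-1/n$, all these sums are within $n^{2/3}$ of their expectations. By
Lemma \ref{quarter}, we have
$\Ex\Sigma_f=(3/4+O(\delta))\sum_{w\in S}f(w)$. Moreover,
$m_{i+1}=3m/4$ and $n^{2/3}d/m_{i+1}\leq2d^2n^{-1/3}\leq\delta$.
Consequently, $S_{i+1}$ has at most $(1+O(\delta))m_{i+1}$ members on
each side, and the value $G'_v(J)$ belonging to $S_{i+1}$ and $m_{i+1}$
satisfies
$$|G'_v(J)-G_v(J)|\leq O(\delta)\,G_v(J)+\delta=O(\delta)\,(1+R_v(J)).$$
The lemma now follows from (\ref{typ}). \FBOX

\subsection{The size of the final cut}

\noindent {\bf Proof of Theorem \ref{main}.} \ Let
$d:=\lceil2600/\varepsilon\rceil$ and $\delta_i:=K^i\delta_0$. Since
$K^I\leq K\,d^{\log_{4/3}K}$, there is an absolute constant $c>0$ such
that $\varepsilon\geq n^{-c}$ implies both $d\leq n^{1/200}$ and
$\delta_I\leq1/2$. Let $T_i$ be the indicator of the event that $S_j$
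is $(m_j,\delta_j)$-typical for every $j\leq i$. By Lemmas \ref{start}
and \ref{next}, we have $T_I=1$ with probability $1-o(1)$. Note that
$T_i$ is determined before Round $i$, and that $T_i=1$ implies
$|S_i|\leq4m_i$. Also, $\sum_i m_i\leq4n$.

First we count the comparisons. An introduced pair costs at most two
comparisons in Step 2 and two in Step 3. If $T_i=1$, then the expected
cost of Round $i$ is therefore at most
$2d\cdot4m_i+4p_i(2m_i)^2=24\,d\,m_i$. These bounds add up to at most
$96\,dn$. By Markov's inequality, the probability that $T_I=1$ and the
rounds take more than $960\,dn$ comparisons is at most $1/10$.

Next we count the blocking pairs. Give each person who left the
threshold drawn in the round of leaving, and give $\bot$ to the members
of $S_I$. The resulting set $Z\in{\cal R}$ and the matching $N$ satisfy
the hypotheses of Lemma \ref{cutlemma}, so it is enough to bound
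$|\OUT(Z)|$.

For $v\in S_i$, let $A^i_v$ be the interval accepted by $v$ in Round
$i$. For $0\leq i\leq j<I$, let $X_{ij}$ be the number of ordered pairs
$(v,w)$ with $v\in S_i$, $w\in S_j$, $w\in A^i_v$, and $v\in A^j_w$.
Then
$$|\OUT(Z)|\leq n\,|S_I|+\sum_{i\leq j}X_{ij}.$$
Fix $v$, and condition on everything before Round $j$ as well as on
$A^i_v$. The draws of the options of $v$ in Round $j$ are independent
of these data, also when $i=j$. Hence, if $T_j=1$ and $v\in S_i$, then
by (\ref{typ}) the expected contribution of $v$ to $X_{ij}$ is
$$\sum_{w\in A^i_v\cap S_j}x_w(v)\leq\frac{2m_j}{d}\,(1+R_v(A^i_v)).$$
Given everything before Round $i$, the expectation of $R_v(A^i_v)$ is
at most $1$, by Claim \ref{expo}(iii). Since $T_I\leq T_j\leq T_i$, we
obtain
$$\Ex[T_IX_{ij}]\leq\frac{2m_j}{d}\,
\Ex\Big[T_i\sum_{v\in S_i}(1+R_v(A^i_v))\Big]\leq\frac{16\,m_im_j}{d}.$$
It follows that
$$\Ex\big[T_I\,|\OUT(Z)|\big]\leq\frac{4n^2}{d}+\frac{16(4n)^2}{d}
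=\frac{260\,n^2}{d}\leq\frac{\varepsilon n^2}{10}.$$
So the probability that $T_I=1$ and $M$ is not $\varepsilon$-stable is
at most $1/10$.

Stop the algorithm with an arbitrary output if the rounds exceed
$960\,dn$ comparisons. Then it always uses $O(n/\varepsilon)$
comparisons, and it succeeds with probability at least $4/5-o(1)$.
\FBOX

\begin{REMARK} {\em
It may seem more natural to pick the best candidate in Step 3. Given
that $v$ accepts $w$, however, the chance that $v$ has no better
candidate is about $e^{-r_v(w)}$, which depends on the pair. Some
persons could then leave faster than others, and the remaining set need
not be typical. The gap between $w$ and the threshold, on the other
hand, has no memory of the position of $w$. This is what Claim
\ref{half} exploits. $\bullet$}
\end{REMARK}

\section{Small values of $\varepsilon$} \label{smallsec}

If $\varepsilon$ is very small, then the panel does not describe the
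market precisely enough. In this case we sample pairs instead of
persons, at the price of a logarithmic factor.

\begin{THM} \label{small}
For $1/n\leq\varepsilon\leq1/2$, a randomized algorithm finds an
$\varepsilon$-stable matching with
$O((n/\varepsilon)\log(1/\varepsilon))$ comparisons.
\end{THM}

\Proof Let $H_p$ be the random graph containing each pair independently
with probability $p$. A matching $N\subseteq H_p$ is called stable in
$H_p$ if no pair of $H_p$ blocks it.

There are at most $C_0^n$ such matchings. To see this, form a new
market by moving the non-neighbours of each person to the end of his or
her list. If $N$ is stable in $H_p$, then no pair of $H_p$ joins two
uncovered persons. By adding a stable matching of the uncovered
persons, we obtain a stable matching of the new market whose
intersection with $H_p$ is $N$. So Proposition \ref{count} applies.

Let $b(N)$ be the number of pairs blocking $N$ in the original market.
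The probability that $N$ is stable in $H_p$ is $p^{|N|}(1-p)^{b(N)}$.
Hence
\begin{equation} \label{sum}
\sum_N p^{|N|}(1-p)^{b(N)}\leq C_0^n \qquad\hbox{for every $0<p<1$,}
\end{equation}
where $N$ runs over all matchings. Observe that $1-p\leq(1-p/2)^2$. By
applying (\ref{sum}) to $p/2$, we get
$$\sum_{N:\,b(N)>\varepsilon n^2}p^{|N|}(1-p)^{b(N)}
\leq2^n(1-p/2)^{\varepsilon n^2}C_0^n
\leq(2C_0)^n\,e^{-p\varepsilon n^2/2}.$$
Let $p:=2\ln(4C_0)/(\varepsilon n)$. If $p\geq1$, then
$1/\varepsilon=\Omega(n)$, and we can afford to sort all lists.
Otherwise the last expression equals $2^{-n}$. So, with probability at
least $1-2^{-n}$, every matching $N$ that is stable in $H_p$ has
$b(N)\leq\varepsilon n^2$.

The algorithm sorts the neighbours of each person in $H_p$, finds such
an $N$ by the Gale--Shapley algorithm, and extends it to a perfect
matching. The extension creates no new blocking pair. The degrees are
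binomial with mean $pn$, so the expected cost of sorting is
$O(n\cdot pn\log(pn+2))=O((n/\varepsilon)\log(1/\varepsilon))$. We stop
if the cost exceeds ten times this bound. \FBOX

\section{Lower bounds} \label{lowersec}

Both lower bounds rest on one construction. Throughout this section,
$\varepsilon\leq10^{-5}$ and $m:=\lfloor n/2\rfloor$. Designate $m$
boys and $m$ girls as {\bf main} persons, and call the others
{\bf extra}. Let $Q$ be the set of the $m^2$ pairs of main persons.

For $A,B\subseteq Q$, define the market ${\cal M}(A,B)$ as follows. A
main boy $u$ lists first the girls $w$ with $uw\in A$, then the extra
girls, and finally the remaining main girls. A main girl $w$ lists
first the boys $u$ with $uw\in B$, then the extra boys, and finally the
remaining main boys. An extra person lists the main options before the
extra ones. Within each group, a fixed order is used. Thus the lists of
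the boys depend only on $A$, and those of the girls only on $B$.

We call a subset of $Q$ {\bf spread} if it contains more than
$\varepsilon n^2$ pairs between $X$ and $Y$ whenever $X$ is a set of at
least $m/10$ main boys and $Y$ is a set of at least $m/10$ main girls.

\begin{LEMMA} \label{find}
If $A\cap B$ is spread, then every $\varepsilon$-stable matching $M$ of
${\cal M}(A,B)$ contains more than $m/2$ pairs of $A\cap B$.
\end{LEMMA}

\Proof Let $X$ be the set of main boys not covered by $M\cap A$, and
$Y$ the set of main girls not covered by $M\cap B$. Every pair of
$A\cap B$ between $X$ and $Y$ blocks $M$, so one of the two sets has
fewer than $m/10$ elements. By symmetry, we may assume that it is $X$.

Then $|M\cap A|>0.9m$. Hence fewer than $0.1m$ extra boys have a main
partner, and at least $0.9m$ extra boys have an extra partner. The girl
of any pair in $(M\cap A)-B$ blocks $M$ with each of the latter boys.
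Since $n\leq3m$, there are at most
$\varepsilon n^2/(0.9m)\leq10\,\varepsilon m$ such pairs. So
$|M\cap A\cap B|>m/2$. \FBOX

\subsection{Randomized protocols}

\begin{THM} \label{lower}
There is an absolute constant $\varepsilon_0>0$ such that, for
$1/n\leq\varepsilon\leq\varepsilon_0$, every randomized two-party
protocol for finding an $\varepsilon$-stable matching uses
$\Omega(n/\varepsilon)$ bits.
\end{THM}

\Proof Consider such a protocol with $q$ bits. Let
$$z:=\lceil1200\,\varepsilon n^2\rceil,\qquad r:=\lceil20z/m\rceil,
\qquad t:=\lfloor m^2/(2r)\rfloor .$$
Then $2400m\leq z\leq m^2/2$, \ $r\leq z$, \ and
$t=\Omega(n/\varepsilon)$. We solve the problem in Proposition
\ref{disj}.

Take $m^2$ items: $r$ copies of each element of $\{1,\dots,t\}$, a
further $z$ padding items, and blank items for the rest. Each player
selects the padding items and the copies of the elements of his or her
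own subset. The public coins provide a uniformly random bijection from
the items to $Q$, which maps the two selections to sets $A$ and $B$.
The players run the protocol on ${\cal M}(A,B)$ with independent coins,
and get a matching $M$. Using at most $m$ bits, Alice tells which pairs
of $M\cap Q$ are in $A$. Bob announces that the subsets intersect if
$M\cap A\cap B$ contains the image of an item that is not padding.

If the subsets are disjoint, he never does so. Suppose that they have
one common element. The images of the padding items form a uniformly
random $z$-element subset of $Q$. For sets $X,Y$ of at least $m/10$
main boys and main girls, it has at least $z/100$ pairs between $X$ and
$Y$ in expectation, and $z/200\geq\varepsilon n^2$. By Proposition
\ref{tail}(B), the set $A\cap B$ fails to be spread with probability at
most $4^me^{-z/800}=o(1)$. So, by Lemma \ref{find}, we have
$|M\cap A\cap B|>m/2$ with probability at least $2/3-o(1)$.

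Given $A$, $B$, and the coins of the protocol, the images of the $r$
copies of the common element form a uniformly random $r$-element subset
of $A\cap B$. Here $|A\cap B|=z+r\leq2z$, so these images all avoid a
given subset of more than $m/2$ elements with probability at most
$(1-m/(4z))^r\leq e^{-5}$. Thus Bob detects the intersection with
probability at least $1/2$, and two independent runs raise this to
$3/4$.

Proposition \ref{disj} now gives $2(q+m+1)=\Omega(n/\varepsilon)$. If
$\varepsilon_0$ is small enough, then $q=\Omega(n/\varepsilon)$
follows. \FBOX

Theorems \ref{main} and \ref{lower} together give the following.

\begin{COR}
For $n^{-c}\leq\varepsilon\leq\varepsilon_0$, the randomized complexity
of finding an $\varepsilon$-stable matching is $\Theta(n/\varepsilon)$,
whether we count comparisons, yes/no questions to single persons, or
bits of two-party communication. \FBOX
\end{COR}

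\subsection{Deterministic protocols}

\begin{THM} \label{det}
For $0<\varepsilon\leq10^{-5}$, every deterministic two-party protocol
for finding an $\varepsilon$-stable matching uses $\Omega(n^2)$ bits.
On the other hand, $O(n^2\log(1/\varepsilon))$ comparisons suffice
deterministically.
\end{THM}

\Proof Choose $k:=\lfloor e^{m^2/10^4}\rfloor$ subsets
$A_1,\dots,A_k$ of $Q$ independently and uniformly at random. For
$i\neq j$, the set $A_i-A_j$ contains each pair independently with
probability $1/4$. So it has at least $m^2/400$ pairs in expectation
between any sets of at least $m/10$ main boys and $m/10$ main girls. As
$m^2/800\geq\varepsilon n^2$, Proposition \ref{tail}(B) shows that some
$A_i-A_j$ with $i\neq j$ fails to be spread with probability at most
$k^24^me^{-m^2/3200}<1$. Fix a choice for which all these differences
are spread.

Suppose that a protocol has the same transcript on
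${\cal M}(A_i,Q-A_i)$ and on ${\cal M}(A_j,Q-A_j)$, where $i\neq j$.
Each message depends only on the earlier messages and on the input of
its sender. So the protocol has this transcript, and hence the same
output $M$, on ${\cal M}(A_i,Q-A_j)$ and on ${\cal M}(A_j,Q-A_i)$, too.
By Lemma \ref{find}, $M$ contains more than $m/2$ pairs from each of
the disjoint sets $A_i-A_j$ and $A_j-A_i$. This contradicts
$|M\cap Q|\leq m$. Therefore there are at least $k$ transcripts, and
one of them has $\Omega(n^2)$ bits.

For the upper bound, we coarsen the lists into quantiles, as in
\cite{OR}. By repeated linear-time median selection \cite{BFPRT}, a
list can be divided into intervals of at most
$\lceil\varepsilon n/2\rceil$ options with $O(n\log(1/\varepsilon))$
comparisons. Order each interval arbitrarily, and take a stable
matching $M$ of the resulting market. If a pair blocks $M$ in the true
market, then one of its members has the other member and his or her own
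partner in the same interval. The number of such pairs is at most
$2n(\lceil\varepsilon n/2\rceil-1)\leq\varepsilon n^2$. \FBOX

\end{document}
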